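\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\BB}{\mathbb B}
\newcommand{\cS}{\mathcal S}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\s}{\sigma}

\begin{document}

\title{Bounded transitive and ergodic cocycles without towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short, elementary proofs of two theorems of Aaronson and Weiss: the existence of bounded transitive cocycles over transitive actions on perfect Polish spaces, and of bounded ergodic cocycles with prescribed increments over ergodic, probability preserving $\Z^d$-actions. The first proof works for every countable group. In the second, the cocycle is a series of coboundaries of indicator functions, no two of which jump at the same place.
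\end{abstract}

\maketitle

\section*{\S0 Introduction}

\subsection*{Cocycles and skew product actions}

Let a countable group $\G$ act on $X$ by maps $T_\g$. These are either homeomorphisms of a Polish space or measure preserving bijections of a standard probability space $(X,m)$. A \emph{cocycle} with values in an Abelian topological group $\GG$ is a map $F:\G\times X\to\GG$, continuous or measurable as the case may be, such that
\[
F(\g\beta,x)=F(\beta,x)+F(\g,T_\beta x).
\]
It is \emph{bounded} if each $F(\g,\cdot)$ has bounded range. Its \emph{skew product action} on $X\times\GG$ is
\[
T^{(F)}_\g(x,z):=(T_\g x,\ z+F(\g,x)).
\]
The \emph{coboundary} of $c:X\to\GG$ is $\nabla c(\g,x):=c(T_\g x)-c(x)$. Coboundaries satisfy the cocycle identity, and hence so do their pointwise limits.

This note gives simpler proofs of the two main theorems of Aaronson and Weiss \cite{AW17}. Both proofs are self-contained, and neither assumes that the action is free.

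\subsection*{Topological cocycles}

An action is \emph{topologically transitive} if it has a dense orbit. Transitive skew products go back to Snirelman \cite{Sni30} and Besicovitch \cite{Bes37}.

\begin{theorem}\label{top}
Let $T$ be a topologically transitive action of a countable group $\G$ on a perfect Polish space $X$. For every separable Banach space $\BB$, there is a bounded, continuous cocycle $h:\G\times X\to\BB$ for which $T^{(h)}$ is topologically transitive.
\end{theorem}

This is due to Sidorov \cite{Sid73} for $\G=\Z$, and to Aaronson and Weiss for finitely generated $\G$. The case of a general countable group is left open in \cite[\S3]{AW17}.

The proof in \cite{AW17} uses a semigroup of topological essential values and Baire's theorem in a space of cocycles. We simply prescribe the cocycle at a sequence of points of one orbit. As in \cite{AW17}, the corrections are made with slowly varying bump functions. We define these by a maximum, as in McShane's extension formula \cite{McS34}. Petkovi\'c \cite[\S4]{Pet26} has used such a maximum, for finitely generated groups, in studying when the space of coboundaries is closed.

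\subsection*{Measurable cocycles}

Write $e_1,\dots,e_d$ for the standard basis of $\Z^d$.

\begin{theorem}\label{meas}
Let $T$ be an ergodic, probability preserving action of $\Z^d$ on a standard non-atomic probability space $(X,m)$. Let $\GG$ be a locally compact, second countable Abelian group with Haar measure $m_\GG$, and let $\cS\subset\GG$ be a non-empty, finite, symmetric set generating a dense subgroup.

Then there is a measurable cocycle $F:\Z^d\times X\to\GG$ with
\[
F(e_i,\cdot)\in\cS\cup\{0\}\qquad(1\le i\le d)
\]
for which $T^{(F)}$ is ergodic with respect to $m\times m_\GG$. In particular each $F(\g,\cdot)$ has finite range, so $F$ is bounded.
\end{theorem}

For closed subgroups $\GG\le\R^D$ this is theorem 2 of \cite{AW17}; see \cite{AW04} for earlier work on $d=1$. The proof in \cite{AW17} uses the Rokhlin lemma and the pointwise ergodic theorem for $\Z^d$, purified towers, and Schmidt's theory of essential values \cite{Sch77}. Danilenko \cite{Dan19} extended the result to free nonsingular actions of amenable groups and to certain non-Abelian $\GG$, starting from the Connes--Feldman--Weiss theorem \cite{CFW81}. Both proofs control boundedness and ergodicity in a single induction. At each stage the previous transfer function is erased near the boundary of a new tower or finite subrelation, and it must have been built so as to permit this.

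Here the two requirements are met separately. One formula (lemma \ref{sep}) produces sets $B_n$ with $m(B_n)\to\frac12$ whose boundaries do not overlap. After that, \emph{every} series
\[
F=\sum_k\s_k\nabla 1_{B_{n_k}}\qquad(\s_k\in\cS,\ \ n_1<n_2<\cdots)
\]
has the required increments, and it only remains to choose the subsequence. None of the theorems just mentioned is needed. The only tools beyond basic measure theory are weak compactness in $L^2$ and Lebesgue's density theorem.

Several ideas come from elsewhere. Limits of coboundaries, and the clearing of earlier stages away from later boundaries, are in \cite{AW17}. Separated boundaries also appear in the ``toasts'' of Borel combinatorics \cite{GJKS24}. The use of asymptotically invariant sets and of their mixing property follows Jones and Schmidt \cite{JS87}. The matching in lemma \ref{match} is the classical exhaustion argument of Hopf \cite{Hop32}. Condition \eqref{evc} below is an essential value condition in the sense of \cite{ALV98,AW17}.

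Theorem \ref{top} is proved in \S1 and theorem \ref{meas} in \S2.

\section*{\S1 Proof of theorem 1}

\subsection*{Slowly varying functions}

Enumerate $\G$ as $\g_1,\g_2,\dots$, and let $|\g|$ be the least value of $i_1+\dots+i_r$ over all expressions $\g=\g_{i_1}^{\pm1}\cdots\g_{i_r}^{\pm1}$, the identity having length $0$. This length is symmetric and subadditive, and each set $\{\g:|\g|\le L\}$ is finite.

\begin{lemma}\label{bump}
Let $K\subset X$ be finite and let $L>0$. For all but finitely many $y\in X$, there is a continuous $g:X\to[0,1]$ with
\[
g(y)=1,\qquad g|_K=0,\qquad |\nabla g(\beta,x)|\le|\beta|/L\quad(\beta\in\G,\ x\in X).
\]
\end{lemma}

\begin{proof}
Let $y$ lie outside the finite set $K':=\bigcup_{|\g|\le L}T_\g K$. Take a continuous $\phi:X\to[0,1]$ with $\phi(y)=1$ and $\phi|_{K'}=0$, and put
\[
g(x):=\sup_{\g\in\G}\big(\phi(T_\g x)-|\g|/L\big).
\]
Then $0\le\phi\le g\le1$, so $g(y)=1$. The terms with $|\g|>L$ are negative and may be dropped, so $g$ is continuous and vanishes on $K$. Replacing $x$ by $T_\beta x$ amounts to replacing $|\g|$ by $|\g\beta^{-1}|$ in the supremum, and these differ by at most $|\beta|$.
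\end{proof}

\subsection*{Construction of the cocycle}

Let $x_0$ have a dense orbit. Since $X$ is perfect, this orbit meets every non-empty open set in an infinite set. List as $(U_n,t_n)_{n\ge1}$ all pairs consisting of a non-empty set from a countable base of $X$ and a point from a countable dense subset of $\BB$.

Starting from $c_0=0$, we choose points $x_n\in U_n$ on the orbit of $x_0$ and bounded, continuous functions $c_n:X\to\BB$. At step $n$, apply lemma \ref{bump} with
\[
K=\{x_0,\dots,x_{n-1}\},\qquad L>2^n\big(\|t_n\|+\sup\|c_{n-1}\|\big).
\]
Let $x_n$ be a point of the orbit in $U_n$ which is not one of the exceptions, let $g$ be the function given for $y=x_n$, and set
\[
c_n:=c_{n-1}+g\cdot\big(t_n-c_{n-1}(x_n)\big).
\]
Then $c_n(x_n)=t_n$, the values at $x_0,\dots,x_{n-1}$ are unchanged, and
\[
\|\nabla c_n(\g,x)-\nabla c_{n-1}(\g,x)\|\le2^{-n}|\g|.
\]
So $\nabla c_n$ converges, uniformly in $x$ for each $\g$, to a continuous cocycle $h$ with $\|h(\g,x)\|\le|\g|$. If $x_n=T_\g x_0$, then
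\[
h(\g,x_0)=\lim_{j\to\infty}\big(c_j(x_n)-c_j(x_0)\big)=t_n.
\]
Thus the $T^{(h)}$-orbit of $(x_0,0)$ contains every $(x_n,t_n)$, and is dense. \qed

\section*{\S2 Proof of theorem 2}

We may assume that $X=[0,1)$ with Lebesgue measure and that $T$ is a Borel action defined everywhere. All sets below are Borel, and $|\g|$ now denotes the $\ell^1$ norm of $\g\in\Z^d$.

The \emph{neighbours} of $x$ are the points $T_{\pm e_i}x$. The \emph{boundary} $\partial A$ of a set $A$ consists of the points outside $A$ which have a neighbour in $A$. A set \emph{separates} two points if it contains exactly one of them.

\subsection*{Almost invariant sets}

\begin{lemma}\label{half}
There are sets $A$ with $m(A)=\frac12$ and $m(\partial A)$ arbitrarily small.
\end{lemma}

\begin{proof}
Fix $r\ge1$. The measure of
\[
A:=\bigcup_{\g\in\{-r,\dots,r\}^d}T_\g[0,t)
\]
varies continuously from $0$ to $1$ with $t\in[0,1]$. Choose $t$ so that it is $\frac12$.

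Let $U$ be one of the maps $T_{\pm e_i}$. Then $A=\bigcup_{|j|\le r}U^jA'$ for some set $A'$, so $W:=UA\setminus A$ lies in $U^{r+1}A'$. For $1\le j\le r$, the set $U^{-j}W$ therefore lies in $A$ and misses $W$. Hence $W,U^{-1}W,\dots,U^{-r}W$ are pairwise disjoint, and $m(W)<1/r$. Summing over $U$ gives $m(\partial A)<2d/r$.
\end{proof}

\subsection*{Separating the boundaries}

\begin{lemma}\label{sep}
There are sets $B_1,B_2,\dots$ with $m(B_n)\to\frac12$ such that each pair of neighbours is separated by at most one $B_n$.
\end{lemma}

\begin{proof}
By lemma \ref{half}, choose $A_k$ with $m(A_k)=\frac12$ and $(2k+1)^dm(\partial A_k)\le2^{-k}$. Put
\[
H_n:=\bigcup_{k\ge n}\ \bigcup_{|\g|\le k-n}T_\g(\partial A_k),\qquad B_n:=A_n\setminus H_n.
\]
Then $m(H_n)\le\sum_{k\ge n}2^{-k}$, so $m(B_n)\to\frac12$.

Suppose that $x\in B_n$ and $y\notin B_n$ are neighbours. Either $y\in A_n\setminus B_n$ or $y\in\partial A_n$, and in both cases $y\in H_n$. For every $j<n$, the set $H_j$ contains all points of $H_n$ and their neighbours, so neither $x$ nor $y$ lies in $B_j$. Thus if $B_n$ separates two neighbours, no earlier $B_j$ does.
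\end{proof}

Fix these sets. Joining $x$ to $T_\g x$ by a path of neighbours, we see that
\begin{equation}\label{fin}
\text{at most $|\g|$ of the sets $B_n$ separate $x$ from $T_\g x$.}
\end{equation}

\subsection*{Holonomies}

A \emph{holonomy} is a Borel injection $R:D\to X$, where $D\subset X$, which keeps each point in its $T$-orbit. It agrees piecewise with the maps $T_\g$, so it preserves measure.

\begin{lemma}\label{match}
Let $\mathcal P$ be a finite partition of a set $I$ of positive measure. For all large $n$, there is a holonomy $R$ with domain $D\subset I\setminus B_n$ and $m(D)>\frac13m(I)$ which maps $D\cap P$ into $B_n\cap P$ for each $P\in\mathcal P$.
\end{lemma}

\begin{proof}
By \eqref{fin}, $1_{B_n}\circ T_\g-1_{B_n}\to0$ pointwise, hence in $L^2(m)$. So every weak limit point of $(1_{B_n})$ is invariant, and by ergodicity it is the constant $\frac12$. Therefore $1_{B_n}\to\frac12$ weakly. In particular $m(P\cap B_n)$ and $m(P\setminus B_n)$ both tend to $\frac12m(P)$.

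Given $n$ and $P$, go through the elements $\g$ of $\Z^d$ in some order. At stage $\g$, match each unmatched $x\in P\setminus B_n$ to $T_\g x$, provided that this is an unmatched point of $P\cap B_n$. In the end no orbit contains unmatched points of both sets, so by ergodicity one of the two is exhausted up to a null set. Together these matchings form a holonomy whose domain has measure
\[
\sum_{P\in\mathcal P}\min\{m(P\setminus B_n),\,m(P\cap B_n)\},
\]
and this tends to $\frac12m(I)$.
\end{proof}

\subsection*{Construction of the cocycle}

List as $(I_k,\s_k)_{k\ge1}$ all pairs consisting of a dyadic subinterval of $X$ and an element of $\cS$. We choose $n_1<n_2<\cdots$ and holonomies $R_k:D_k\to I_k$, with $D_k\subset I_k$ and $m(D_k)>\frac13m(I_k)$, so that
\begin{equation}\label{delta}
1_{B_{n_j}}(R_kx)-1_{B_{n_j}}(x)=
\begin{cases}1&j=k,\\ 0&j\ne k\end{cases}
\qquad(x\in D_k).
\end{equation}

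Put $N_0=0$. At step $k$, apply lemma \ref{match} to the partition of $I_k$ cut out by $B_{n_1},\dots,B_{n_{k-1}}$. This gives $n_k>N_{k-1}$ and $R_k$ satisfying \eqref{delta} for $j\le k$. By \eqref{fin}, the sets
\[
\{x\in D_k:\ \text{no $B_n$ with $n>N$ separates $x$ from $R_kx$}\}
\]
increase to $D_k$ as $N\to\infty$. Choose $N=N_k\ge n_k$ for which this set has measure greater than $\frac13m(I_k)$, and replace $D_k$ by it. All later $n_j$ exceed $N_k$, so \eqref{delta} holds for $j>k$ as well.

Now define
\[
F(\g,x):=\sum_{k\ge1}\big(1_{B_{n_k}}(T_\g x)-1_{B_{n_k}}(x)\big)\,\s_k .
\]
By \eqref{fin}, at most $|\g|$ terms are non-zero. So $F$ is a measurable cocycle and, since $\cS$ is symmetric, $F(e_i,\cdot)\in\cS\cup\{0\}$. By \eqref{delta},
\begin{equation}\label{evc}
(x,z)\text{ and }(R_kx,\,z+\s_k)\text{ lie on one $T^{(F)}$-orbit}\qquad(x\in D_k,\ z\in\GG).
\end{equation}

\subsection*{Ergodicity}

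Let $E\subset X\times\GG$ be $T^{(F)}$-invariant modulo null sets. Replacing it by $\bigcap_\g T^{(F)}_\g E$, we may assume that it is strictly invariant. Fix $\s\in\cS$ and $z\in\GG$. We claim that
\[
C:=\{x\in X:\ (x,z)\in E,\ (x,z+\s)\notin E\}
\]
is null. If not, Lebesgue's density theorem gives a dyadic interval $I$ with $m(I\setminus C)<\frac16m(I)$. Take $k$ with $(I_k,\s_k)=(I,\s)$. The sets $D_k\setminus C$ and $D_k\setminus R_k^{-1}C$ each have measure less than $\frac16m(I)$, so some $x\in D_k$ has both $x\in C$ and $R_kx\in C$. Then $(x,z)\in E$ and $(R_kx,z+\s)\notin E$, contradicting \eqref{evc}.

The claim holds for all $z$ and for both $\s$ and $-\s$. By Fubini's theorem, the subgroup
\[
\{t\in\GG:\ 1_E(x,z+t)=1_E(x,z)\text{ for a.e. }(x,z)\}
\]
therefore contains $\cS$. It is closed, because translation is continuous in $L^1_{\rm loc}$, and so it equals $\GG$. Hence $E=A\times\GG$ modulo a null set, for some $A\subset X$. This $A$ is $T$-invariant modulo null sets, so it is null or conull. Thus $T^{(F)}$ is ergodic. \qed

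\subsection*{Concluding remarks}

The structure of $\Z^d$ is needed only in lemma \ref{half}. The rest of \S2 applies to an ergodic, probability preserving action of any finitely generated group, provided that there are sets $A_k$ with $m(A_k)\to\frac12$ and $m(\partial A_k)\to0$. One defines neighbours and length by a finite symmetric generating set, and replaces $(2k+1)^d$ by the size of the ball of radius $k$. Such sets exist whenever the action is not strongly ergodic \cite{JS87}, and in particular whenever the group is amenable \cite{Sch81}.

\end{document}
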